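# Parity labels and extreme Hall–Littlewood-positive $p_2$-harmonic functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca and Olshanski asked for the extreme rays of the cone of $p_2$-harmonic functionals on symmetric functions that are nonnegative on the signed Hall–Littlewood functions with parameter $-1/q$. We attach to every extreme ray a Thoma parameter $(\alpha,\beta,\gamma)$ and a sequence of discrete labels, and show that all such data occur. The data determine the ray when only finitely many labels are nonempty. They also determine it, for every labelling, on a residual set of Thoma parameters that includes all exponentially decaying ones with $\gamma=0$.

## 1. Introduction

### 1.1. The problem and previous results

Let $q$ be an odd prime power, $t=1/q$ and $\tau=-t$. Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Hall–Littlewood functions with parameter $\tau$ in $\mathrm{Sym}=\mathbb R[p_1,p_2,\dots]$, with notation as in [Mac]. Put
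$$\tilde P_\lambda=(-1)^{n(\lambda)}P_\lambda,\qquad \tilde Q_\lambda=(-1)^{n(\lambda)}Q_\lambda .$$

A linear functional $\psi$ is *positive* if $\psi(\tilde P_\lambda)\ge0$ for all $\lambda$. It has *parity* $e\in\{0,1\}$ if it vanishes in degrees $\not\equiv e \pmod 2$. It is then *normalized* if $\psi(p_1^e)=1$. Parities are added mod 2.

Let $\Psi^e$ be the cone of positive functionals of parity $e$ with $\psi(p_2f)=\psi(f)$ for all $f$. The problem posed in [CO1, CO3] is to describe its extreme rays. By [CO1], they correspond to the ergodic coadjoint-invariant measures on pronilpotent matrices for the infinite-dimensional unitary groups over $\mathbb F_{q^2}$.

The previous results that I know are constructions:

- [CO1] gives a few explicit families, including the Plancherel functionals.
- [CO2, CO3] give a version of Kerov's mixing construction.
- [CO3] embeds into $\Psi^e$ the cone $\Phi(t^2)$ of $p_1$-harmonic functionals that are nonnegative on all $P_\mu(\cdot\,;t^2)$.

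The graph is still mentioned as a subject for future work in [G].

### 1.2. Results

A *Thoma parameter* is a triple $\omega=(\alpha,\beta,\gamma)$, where $\alpha,\beta$ are summable nonincreasing nonnegative sequences and $\gamma\ge0$. It defines a character of $\mathcal E=\mathbb R[p_2,p_4,\dots]$ by
$$\chi_\omega(p_{2r})=\gamma\,\mathbf 1_{r=1}+\sum_j\alpha_j^r+\frac{(-1)^{r-1}}{1-t^{2r}}\sum_j\beta_j^r .$$
Its *mass* is $\chi_\omega(p_2)$.

Let $\mathcal C^e_\omega$ be the cone of positive $\psi$ of parity $e$ with $\psi(gf)=\chi_\omega(g)\psi(f)$ for all $g\in\mathcal E$ and $f\in\mathrm{Sym}$. Define a functional $\theta_\omega^e$, not necessarily positive, by
$$\theta^e_\omega(gf)=\chi_\omega(g)\cdot[p_1^e]f,\qquad g\in\mathcal E,\quad f\in\mathbb R[p_1,p_3,\dots].$$
Here $[v]f$ denotes the coefficient of the basis element $v$ in $f$.

**Atoms and labels.** A *row atom* of $\omega$ is a distinct positive value in $\alpha$, and a *column atom* is one in $\beta$. Each atom has a multiplicity $m$. List all atoms by decreasing value, with the row atom first in a tie. Let $\omega^{(n)}$ be $\omega$ with all copies of its first $n$ atoms deleted. A *label* of an atom is one of the following words:
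$$0,\ 1\quad(m\text{ odd}),\qquad\qquad \varnothing,\ 01,\ 10\quad(m\text{ even}).$$

**Insertion operators.** Extend functionals complex-linearly. Define a series $G(z)$ and algebra automorphisms $S(x)$ by

- rows: $G(z)=\exp\sum_{r\ge1}(1-\tau^r)p_rz^r/r$ and $S(x)p_r=p_r+x^r$;
- columns: $G(z)=\sum_{r\ge0}e_r(iz)^r$ and $S(x)p_r=p_r-(ix)^r/(1-\tau^r)$.

Put $V(x)=G(-1/x)S(x)$. Consider an atom of value $x^2$, where $x>0$, a functional $\psi$ of parity $e$, and $\varepsilon\in\{0,1\}$. Define $J\psi$ of parity $e$ and $I_\varepsilon\psi$ of parity $e+\varepsilon$, on elements $f$ of the appropriate parity, by
$$(J\psi)(f)=\psi\big(S(x)S(-x)f\big),\qquad (I_\varepsilon\psi)(f)=\zeta\,\psi\big(V(x)f\big).$$
Here $\zeta=(-1)^e$ for rows and $\zeta=i^\varepsilon$ for columns. The series is summed degree by degree, when it converges.

For a label $w=\varepsilon_1\cdots\varepsilon_l$ of an atom of multiplicity $m$, set
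$$\mathcal I_w=J^{(m-l)/2}I_{\varepsilon_1}\cdots I_{\varepsilon_l}.$$
Given labels $\mathbf w=(w_1,w_2,\dots)$ for all atoms, let $F^e_{\omega,\mathbf w}$ consist of those $\psi\in\mathcal C^e_\omega$ that can be written, for every $n$, as
$$\psi=\mathcal I_{w_1}\cdots\mathcal I_{w_n}\psi_n,\qquad \psi_n\in\mathcal C^{e_n}_{\omega^{(n)}} .$$
Here $e_n$ is $e$ plus the sum of the letters of $w_1,\dots,w_n$.

**Theorem 1.** *Let $e\in\{0,1\}$, let $\omega$ range over Thoma parameters of mass 1, and let $\mathbf w$ range over their labellings.*

1. *Every $F^e_{\omega,\mathbf w}$ is a nonzero closed face of $\Psi^e$, and so contains an extreme ray. Every extreme ray of $\Psi^e$ lies in exactly one of these faces.*

2. *If $w_j=\varnothing$ for all $j>n$, then $F^e_{\omega,\mathbf w}$ is the single ray spanned by*
$$\mathcal I_{w_1}\cdots\mathcal I_{w_n}\,\theta^{e_n}_{\omega^{(n)}} .$$

3. *Let $a_1,a_2,\dots$ be the positive entries of $\alpha$ and $\beta$, with multiplicity. Suppose that*
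$$\gamma=0,\qquad \liminf_{s\downarrow0}\ \sum_j\min(a_j/s,\ s/a_j)<\infty. \tag{1}$$
*Then $F^e_{\omega,\mathbf w}$ is a single ray for every $\mathbf w$. Condition (1) holds if $\gamma=0$ and $\alpha,\beta$ decay exponentially. It also holds on a dense $G_\delta$ set of parameters, for coordinatewise convergence of $\alpha$ and $\beta$.*

**Corollary 2.** *Suppose $\omega$ has mass 1 and finitely many atoms, $r$ of odd and $s$ of even multiplicity, with $\gamma$ arbitrary. Then exactly $2^r3^s$ extreme rays of $\Psi^e$ have Thoma parameter $\omega$.*

**Corollary 3.** *The embeddings of [CO3] send extreme rays to extreme rays. The rays so obtained are exactly those whose labels are all empty. Every other extreme ray lies outside the image.*

Corollary 2 is immediate. For Corollary 3, the embedding of [CO3, §4] sends $\varphi$ to the functional with $\psi(p_1^ep_{2\mu})=2^{\ell(\mu)-|\mu|}\varphi(p_\mu)$ that vanishes on all other power-sum monomials. For extreme $\varphi$ this is $\theta^e_\omega$, where $\omega$ is obtained by halving each $\alpha_j,\beta_j$ of $\varphi$ and listing it twice. Now apply part 2 with $n=0$.

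**What remains open.** If infinitely many labels are nonempty and (1) fails, I prove that the face is nonzero, but not that it is a single ray. This is the only case of the classification not settled here.

### 1.3. Inputs and credit

Let $\pi(p_r)=p_{2r}$. Besides standard facts from [Mac], two results are used.

**(P)** Each $\pi(P_\mu(\cdot\,;t^2))\tilde P_\nu$ is a nonnegative combination of the $\tilde P_\lambda$. This is due to Shen and Van Peski [SVP, Theorem 4.3], building on work of Hironaka; see [CO3, §3]. It is the only place where $t=1/q$ is needed.

**(M)** The characters $\chi$ of $\mathcal E$ with $\chi(p_2)=1$ that are nonnegative on all $\pi(P_\mu(\cdot\,;t^2))$ are the $\chi_\omega$ of mass 1. This is Matveev's theorem [Mat].

Several ideas are borrowed. Lemma 4 is the Vershik–Kerov ring argument. Removing the largest parameter through a pole goes back to Aissen, Schoenberg and Whitney, and is used in [Mat]. For rows, $G(z)S(1/z)^{-1}$ is Jing's vertex operator [J]. The kernel $A$ below is a relative of the Hermitian corner kernel of [SVP]. The use of Macdonald operators as observables follows [BC].

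## 2. Preliminaries

Positive constants $c,C$ may change from line to line. Write
$$(n)!=(\tau;\tau)_n,\qquad [n]=\frac{1-\tau^n}{1-\tau}.$$
The numbers $(n)!$ lie between two positive constants, and $1-t\le[n]\le1$ for $n\ge1$. Also $b_\lambda=\prod_j(m_j(\lambda))!$. We freely rescale Thoma parameters using the grading of $\mathrm{Sym}$.

The identity $p_2=e_1^2-2e_2$ and the Pieri rule [Mac, III (3.2)] give the graph of [CO1]. The coefficient of $\tilde P_\lambda$ in $p_2\tilde P_\nu$, with $m_j=m_j(\nu)$, is

- $\frac{1+t}{1-t}[m_j+1][m_j+2]$, if $\lambda/\nu$ is two boxes in column $j$;
- $t^{m_j}[m_{j+1}+1]$, if $\lambda/\nu$ is one box in each of columns $j$ and $j+1$;
- zero otherwise.

In the first two cases we call $\nu\to\lambda$ an *edge* with that weight. Passing to the basis $\tilde Q_\lambda$ changes edge weights by factors bounded above and below.

Call an edge *tame* if its weight is at least $t(1-t)$. Dominoes are tame. If $j\ge2$ is a part of $\lambda$, some tame edge into $\lambda$ involves only columns $j-1$ and $j$. Indeed, remove a vertical domino from one of these columns if possible, and otherwise one box from each.

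Thus every $\lambda$ can be reached from one of the *roots* $\rho_0=\varnothing$ and $\rho_1=(1)$. It follows that a nonzero element of $\Psi^e$ or $\mathcal C^e_\omega$ can be normalized. Normalized elements of bounded mass form a relatively compact set for pointwise convergence. Also
$$\mathcal C^e_0=\mathbb R_{\ge0}\,\theta^e_0. \tag{2}$$

**Lemma 4.** *Every extreme ray of $\Psi^e$ lies in a unique $\mathcal C^e_\omega$ of mass 1. Each such $\mathcal C_\omega^e$ is a closed face of $\Psi^e$.*

*Proof.* The Pieri rule gives
$$p_2^r=\sum_{|\mu|=r}d_\mu\,\pi(P_\mu(\cdot\,;t^2)),\qquad d_\mu\ge1. \tag{3}$$
By (P), this writes $\psi\in\Psi^e$ as a positive combination of the functionals $f\mapsto\psi(\pi(P_\mu(\cdot\,;t^2))f)$, all in $\Psi^e$. If $\psi$ is extreme, each is a nonnegative multiple of $\psi$. So $\mathcal E$ acts on $\psi$ by a character to which (M) applies.

Now represent a normalized $\psi\in\mathcal C^e_\omega$ by any probability measure on normalized extreme points. For $g\in\mathcal E$, the random eigenvalue $\chi(g)$ has mean $\chi_\omega(g)$ and second moment $\chi_\omega(g^2)=\chi_\omega(g)^2$. Hence $\chi=\chi_\omega$ almost surely. With Choquet's theorem, this gives the face property. ∎

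## 3. Long rows and long columns

We treat rows and columns together as two *models*:

| | $L_\lambda$ | $\tilde L_\lambda=s(\lambda)L_\lambda$ | $s(\lambda)$ | $k(y)=\sum k_ry^r$ |
|---|---|---|---|---|
| rows | $Q_\lambda$ | $\tilde Q_\lambda$ | $(-1)^{n(\lambda)}$ | $(1-\tau y)/(1-y)$ |
| columns | $i^{\lvert\lambda\rvert}P_{\lambda'}$ | $\tilde P_{\lambda'}$ | $(-i)^{\#\text{odd parts}}$ | $1/(y;\tau)_\infty$ |

Write $\psi(\lambda)=\psi(\tilde L_\lambda)$, and let $(N,\mu)$ be $\mu$ with a new first part $N$. The ratio $s(\mu)/s(N,\mu)$ is the constant $\zeta$ of §1.2 for $e\equiv|\mu|$ and $\varepsilon\equiv N$.

### 3.1. Standard identities

By Macdonald duality, the two models are the Macdonald $Q$-bases with parameters $(0,\tau)$ and $(\tau,0)$. The following facts are in [Mac, III.3–5 and VI.5–7].

We have $S(x)G(z)=k(xz)G(z)S(x)$ as operators, and
$$G(z)L_\nu=\sum_\lambda \mathsf p(\lambda/\nu)z^{|\lambda/\nu|}L_\lambda,\qquad S(x)L_\lambda=\sum_\nu\mathsf q(\lambda/\nu)x^{|\lambda/\nu|}L_\nu ,$$
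with both sums over horizontal strips.

For rows,
$$\mathsf p(\lambda/\nu)=\prod_{j\ge1:\ m_j(\nu)>m_j(\lambda)}(1-\tau^{m_j(\nu)}),\qquad \mathsf q(\lambda/\nu)=\prod_{j\ge1:\ m_j(\lambda)>m_j(\nu)}(1-\tau^{m_j(\lambda)}).$$
For columns,
$$\mathsf p(\lambda/\nu)=\prod_j\frac{(\lambda_j-\lambda_{j+1})!}{(\lambda_j-\nu_j)!\,(\nu_j-\lambda_{j+1})!},\qquad \mathsf q(\lambda/\nu)=\prod_j\frac{(\nu_j-\nu_{j+1})!}{(\lambda_j-\nu_j)!\,(\nu_j-\lambda_{j+1})!}.$$

Let $\langle\,,\rangle$ be the bilinear form in which the $L_\lambda$ are orthogonal, with square $b_\lambda$ for rows and $1/b_{\lambda'}$ for columns. Multiplication by $G(z)$ is adjoint to $S(z)$.

Suppose that $\Lambda/\Lambda^0$ and $\kappa^0/\kappa$ are horizontal strips, that $\ell(\Lambda)=\ell(\Lambda^0)+1$, and that the last part $N$ of $\Lambda$ exceeds $\kappa^0_1$. The product formulas give
$$\mathsf p\big((\Lambda,\kappa)/(\Lambda^0,\kappa^0)\big)=\mathsf p(\Lambda/\Lambda^0)\,\mathsf q(\kappa^0/\kappa)\cdot\begin{cases}1&\text{(rows)},\\[2pt] \dfrac{(N-\kappa_1)!}{(N-\kappa^0_1)!}&\text{(columns)}.\end{cases} \tag{4}$$
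For fixed $\kappa^0$, the last factor is $1+O(t^N)$.

The function $\hat k(y)=(1-y)k(y)$ is holomorphic and zero-free for $|y|<1/t$, and $k_r\to k_\infty:=\hat k(1)>0$. Put
$$D_n=k_n^{-1}\,[y^n]\,k(y)k(-y).$$
For odd $n$ this vanishes. For $n=2r>0$ it equals $1-t$ for rows and $(2r)!/(t^2;t^2)_r$ for columns. So $c\le D_{2r}\le C$ and $D_{2r}\to D_\infty=2k(-1)$.

Set $\mathcal H(z^2)=G(z)G(-z)$. Its coefficients are $\pi(Q_{(r)}(\cdot\,;t^2))$ for rows and $\pi(e_r)$ for columns. By (P),
$$\mathsf h(\nu,\lambda):=[\tilde L_\lambda]\,\mathcal H(1)\tilde L_\nu\ge0 .$$
The series $H_\omega(u)=\chi_\omega(\mathcal H(u))=\sum h_ru^r$ equals, for rows and for columns respectively,
$$\exp\big((1-t^2)\gamma u\big)\prod_j\frac{(1-t^2\alpha_ju)(1+\beta_ju)}{1-\alpha_ju},\qquad \exp(\gamma u)\prod_j\frac{1+\alpha_ju}{(\beta_ju;t^2)_\infty}.$$

The *entries of the model* are the $\alpha_j$ for rows and the $\beta_j$ for columns. Adjoining an entry $x^2$ replaces $\chi_\omega$ by $\chi_\omega\circ S(\pm x)$ and multiplies $H_\omega(z^2)$ by $k(xz)k(-xz)$.

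### 3.2. Three lemmas

**Lemma 5.** *If $\psi\in\mathcal C^e_\omega$ and $\lambda$ is obtained from $\nu$ by increasing one part by $2r$, then $\psi(\lambda)\le Ch_r\psi(\nu)$, where $C$ depends only on $t$.*

*Proof.* Let $\kappa$ be obtained by increasing that part by $j$. Then
$$\mathsf p(\lambda/\kappa)\,\mathsf p(\kappa/\nu)=\mathsf p(\lambda/\nu)\,k_jk_{2r-j}/k_{2r}.$$
Hence $\mathsf h(\nu,\lambda)=\mathsf p(\lambda/\nu)D_{2r}\ge c$. Now use $h_r\psi(\nu)\ge\mathsf h(\nu,\lambda)\psi(\lambda)$. ∎

Suppose $\sum h_rR^{2r}<\infty$. Shortening the parts of $\lambda$ from last to first gives $\psi(\lambda)=O(R^{-|\lambda|})$ when $\ell(\lambda)$ is bounded. Therefore:

> $\psi(G(z_1)\cdots G(z_n)f)$ converges absolutely for $|z_j|<R$. The convergence is locally uniform in the $z_j$ and uniform over normalized $\psi\in\mathcal C_\omega^e$. $\qquad(5)$

**Lemma 6.** *Let $\phi$ be any linear functional such that $\phi(L_{(N,\mu)})$ grows at most polynomially in $N$, for each $\mu$. Then*
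$$\phi\big(G(z)S(1/z)^{-1}L_\mu\big)-\sum_{N\ge\mu_1}\phi(L_{(N,\mu)})z^N$$
*extends holomorphically to $0<|z|<1/t$.*

*Proof.* By (4),
$$G(z)L_\nu=\sum_{\kappa\subset\nu}\sum_N z^{N-|\nu/\kappa|}\big(\mathsf q(\nu/\kappa)+O(t^N)\big)L_{(N,\kappa)} .$$
The matrix $z^{-|\nu/\kappa|}\mathsf q(\nu/\kappa)$ is that of $S(1/z)$. Invert it. ∎

Define
$$A(\nu,\mu)=\zeta\,[\tilde L_\mu]\,V(1)\tilde L_\nu,\qquad B(\nu,\kappa)=[\tilde L_\kappa]\,S(1)S(-1)\tilde L_\nu ,$$
where $\zeta=s(\mu)/s(N,\mu)$ for $N+|\mu|\equiv|\nu|$. These are the kernels of $I_\varepsilon$ and $J$ at $x=1$. The matrix $B$ is unitriangular and preserves parity.

**Lemma 7.** *Fix $\nu$.*

1. *$\mathsf h(\nu,(N,M,\kappa))=D_{N-M}B(\nu,\kappa)+O(t^M)$, uniformly in $N\ge M$.*
2. *$\mathsf h(\nu,(N,\mu))\to D_\infty A(\nu,\mu)$ as $N\to\infty$ with $N+|\mu|\equiv|\nu|$.*
3. *$A\ge0$, $B\ge0$, and $A(\nu,(M,\kappa))=B(\nu,\kappa)+O(t^M)$.*

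*The entries in 1 and 3 vanish unless $\kappa\subset\nu$.*

*Proof.* The support statement follows from interlacing.

For 1, we may assume $M>\nu_1$. Apply $G(1)$ and then $G(-1)$, passing through partitions $(K,\kappa^0)$ with $M\le K\le N$. Use (4) at both steps. The errors $O(t^K)$ from the first step sum to $O(t^M)$. The correction at the second step is $1+O(t^M)$ and does not depend on $K$. Since $\mathsf p((N,M)/(K))=k_{N-K}k_{K-M}/k_{N-M}$, the remaining signed sum over $K$ is $(-1)^MD_{N-M}$. The sum over $\kappa^0$ is $[L_\kappa]S(-1)S(1)L_\nu$. Finally, $s(N,M,\kappa)=(-1)^Ms(\kappa)$ when $N\equiv M$.

For 2, apply Lemma 6 to $\phi=\langle\,\cdot\,,\mathcal H(1)L_\nu\rangle$, for which $\phi(L_{(N,\mu)})=O(N)$. By adjointness,
$$\phi\big(G(z)S(1/z)^{-1}L_\mu\big)=k(z)k(-z)\,\big\langle L_\mu,\ G(1/z)^{-1}\mathcal H(1)S(z)L_\nu\big\rangle .$$
The bracket is an even or odd Laurent polynomial, equal to $\langle L_\mu,V(1)L_\nu\rangle$ at $z=1$. The only possible singularities in $0<|z|<1/t$ are simple poles at $\pm1$. So, along the stated parity,
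$$\phi(L_{(N,\mu)})\to 2k_\infty k(-1)\langle L_\mu,V(1)L_\nu\rangle .$$
Divide by $\langle L_{(N,\mu)},L_{(N,\mu)}\rangle$, which tends to $k_\infty\langle L_\mu,L_\mu\rangle$.

Part 3 follows from 1, 2 and $\mathsf h\ge0$. ∎

## 4. Removing the largest atom

**Theorem 8.** *Consider the largest atom of $\omega$ in one of the two models, and let $\omega'$ be $\omega$ with all its copies deleted. Let $\|w\|$ be the sum of the letters of a label $w$ of this atom. Then each $\mathcal I_w$ is defined and continuous on $\mathcal C^{e+\|w\|}_{\omega'}$, and*
$$(\phi_w)_w\longmapsto\sum_w\mathcal I_w\phi_w$$
*is a bijection from $\prod_w\mathcal C^{e+\|w\|}_{\omega'}$ onto $\mathcal C^e_\omega$.*

*Proof.* Rescale so that the atom has value 1. Within this proof, $\mathcal D_m^e$ and $H_m$ denote the cone and the series for the character $\chi_{\omega'}\circ S(1)^m$, where $m\ge-1$. Thus
$$H_m(z^2)=H_0(z^2)\big(k(z)k(-z)\big)^m .$$
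Fix $R\in(1,t^{-1/2})$ such that $H_0$ converges at $R^2$.

We have $\mathcal D^e_{-1}=0$. A nonzero element would force $H_{-1}$ to have nonnegative coefficients. But $H_{-1}$ converges near the closed unit disc, $H_{-1}(0)=1$ and $H_{-1}(1)=0$.

For $\psi\in\mathcal D^e_m$, Lemma 5 gives $\psi(N,\mu)=O(N^m)$. By Lemma 7(3) and the unitriangularity of $B$,
$$I_\varepsilon\psi\text{ converges}\iff\sum_N\psi(N,\kappa)<\infty\ \text{ for all }\kappa\text{ with }|\kappa|\equiv e+\varepsilon. \tag{6}$$
In that case $I_\varepsilon\psi$ is positive, and $(I_\varepsilon\psi)(f)=\lim_{x\downarrow1}\zeta\psi(V(x)f)$ by Abel's theorem. Since $V(x)(gf)=(S(x)g)\,V(x)f$, we get $I_\varepsilon\psi\in\mathcal D_{m+1}^{e+\varepsilon}$. Similarly, $J$ maps $\mathcal D^e_m$ injectively into $\mathcal D^e_{m+2}$.

Put
$$U^\psi_\mu(z)=\psi\big(G(z)S(1/z)^{-1}\tilde L_\mu\big).$$
By Lemma 6, this differs from $\zeta\sum_N\psi(N,\mu)z^N$ by a function holomorphic in $0<|z|<1/t$.

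**Step 1: a decomposition.** We show that every $\psi\in\mathcal D^e_m$ with $m\ge1$ can be written as
$$\psi=I_0\psi_0+I_1\psi_1+J\psi_*,\qquad \psi_\varepsilon\in\mathcal D_{m-1}^{e+\varepsilon},\quad \psi_*\in\mathcal D^e_{m-2}, \tag{7}$$
with convergent series.

Let $0<z<1$ and abbreviate $H=H_m(z^2)$. Then $H\to\infty$ as $z\uparrow1$. Lemma 5 gives
$$\sum_N\psi(N,\mu)z^N\le C_\mu H,\qquad \sum_N\psi(N,M,\kappa)z^N\le C_\kappa(1+M)^mH. \tag{8}$$
Choose a sequence $z\uparrow1$ along which all the limits
$$\psi^\flat(\mu)=\lim H^{-1}\sum_N\psi(N,\mu)z^N=\zeta^{-1}\lim H^{-1}U^\psi_\mu(z)$$
exist. The first expression shows that $\psi^\flat$ is positive. The second shows that $\mathcal E$ acts on it by $\chi_{\omega'}\circ S(1)^{m-1}$.

For $|\nu|\equiv e$ we have
$$\psi(\nu)=H^{-1}\sum_\lambda\mathsf h(\nu,\lambda)\psi(\lambda)z^{|\lambda|-|\nu|}.$$
Split the sum according to whether $\lambda_2<n$. Lemma 7 and (8) give
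$$\psi(\nu)=D_\infty\sum_{\mu_1<n}A(\nu,\mu)\psi^\flat(\mu)+o(1)+\sum_\kappa B(\nu,\kappa)z^{|\kappa|-|\nu|}T_n(\kappa;z)+O\Big(\sum_{M\ge n}M^mt^M\Big),$$
where
$$T_n(\kappa;z)=H^{-1}\sum_{N\ge M\ge n}D_{N-M}\,\psi(N,M,\kappa)\,z^{N+M}\ge0 .$$
Taking $\nu=\kappa$ shows that $T_n(\kappa;z)$ stays bounded. Pass to a subsequence along which all $T_n(\kappa;z)$ converge, and then let $n\to\infty$. The limits decrease to some $\psi_*(\kappa)\ge0$, while the first sum increases.

This gives (7), with $\psi_0,\psi_1$ the two parity components of $D_\infty\psi^\flat$. By subtraction, $J\psi_*$ has the same character as $\psi$. Hence $\psi_*\in\mathcal D^e_{m-2}$.

**Step 2: multiplicity 1.** Let $\phi\in\mathcal D_0^{e'}$. By (5), $\psi=I_\varepsilon\phi$ converges and depends continuously on $\phi$. Moreover,
$$\psi(G(z)f)=\frac\zeta2\sum_{\sigma=\pm1}\sigma^\varepsilon k(\sigma z)\,\phi\big(G(-\sigma)G(z)S(\sigma)f\big). \tag{9}$$
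So the only possible singularities of $U^\psi_\mu$ in $0<|z|<R$ are simple poles at $\pm1$. The principal part at 1 is
$$\frac{\zeta k_\infty H_0(1)\,\phi(\mu)}{2(1-z)} .$$
For $N+|\mu|\equiv e'+\varepsilon$, it follows that
$$(I_\varepsilon\phi)(N,\mu)=k_\infty H_0(1)\,\phi(\mu)+O(\exp(-cN)). \tag{10}$$
In particular, $I_\varepsilon$ is injective on $\mathcal D_0^{e'}$.

When $m=1$ in (7), we have $\psi_*=0$. Since $\psi_0$ and $\psi_1$ have different parities, (10) recovers both from $\psi$. This proves the theorem for multiplicity 1.

**Step 3: multiplicity 2.** Let $0\ne\phi\in\mathcal D^{e'}_0$. By (6) and (10), $I_\varepsilon I_{\varepsilon'}\phi$ converges exactly when $\varepsilon\ne\varepsilon'$. With (7) and Step 2, this proves surjectivity.

We next compute poles. This will prove injectivity and also the following property of every nonzero $\psi\in\mathcal D_2^e$:

> **(D)** For each parity there is a $\mu$ of that parity with $\sum_N\psi(N,\mu)=\infty$.

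For (D), it suffices that $U^\psi_\mu$ have a pole at 1 for some $\mu$ of each parity.

First let $\psi=J\phi$. Then
$$U_\mu^\psi(z)=k(z)k(-z)\,\phi\big(G(z)S(1)S(-1)S(1/z)^{-1}\tilde L_\mu\big).$$
The pole at 1 is at most simple. Its residue is a nonzero multiple of $\phi(V(-1)\tilde L_\mu)=\pm\phi(V(1)\tilde L_\mu)$. This is nonzero for some $\mu$ of each parity, because $I_0\phi\ne0$ and $I_1\phi\ne0$. So (D) holds.

Now let $\psi=I_\varepsilon I_{\varepsilon'}\phi$ with $\varepsilon\ne\varepsilon'$. By (9), up to a nonzero constant, $\psi(f)$ is the limit as $x\downarrow1$ of
$$\sum_{\sigma,\sigma'=\pm1}\sigma^\varepsilon\sigma'^{\,\varepsilon'}k(-\sigma\sigma'/x)\,\phi\big(G(-\sigma')G(-\sigma/x)S(\sigma')S(\sigma x)f\big). \tag{11}$$
The two terms with $\sigma=-\sigma'$ have opposite residues at $x=1$, so (11) is holomorphic there. Cauchy's formula in $x$ and (5) show that $\psi$ depends continuously on $\phi$.

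Substituting $f=G(z)S(1/z)^{-1}\tilde L_\mu$ in (11) gives
$$\begin{aligned}U_x(z)=\sum_{\sigma,\sigma'}\ &\sigma^\varepsilon\sigma'^{\,\varepsilon'}\,k(-\sigma\sigma'/x)\,k(\sigma xz)\,k(\sigma'z)\\ &\times\phi\big(G(-\sigma')G(-\sigma/x)G(z)S(\sigma')S(\sigma x)S(1/z)^{-1}\tilde L_\mu\big).\end{aligned}$$
By the same cancellation, as $x\to1$ this converges to a nonzero multiple of $U_\mu^\psi$, locally uniformly on $\{0<|z|<R\}\setminus\{\pm1\}$.

Near $z=1$, the function $U_x$ has at most simple poles, at $1/x$ and at $1$. Up to factors with finite nonzero limits, the residues are
$$\operatorname{Res}_{1/x}U_x\ \propto\ k(1/x)\,(I_{\varepsilon'}\phi)(\mu),$$
$$\operatorname{Res}_1U_x\ \propto\ \phi\big(V(x)\tilde L_\mu\big)\sum_{\sigma=\pm1}\sigma^{\varepsilon+e'+|\mu|}\,k(-\sigma/x)\,k(\sigma x).$$
Integrate $(z-1)U_x(z)$ around a small fixed circle about 1 and let $x\to1$. This shows:

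> The coefficient of $(z-1)^{-2}$ in $U_\mu^\psi$ is a nonzero multiple of $(I_{\varepsilon'}\phi)(\mu)$. $\qquad(12)$

This gives (D) for the parity $e'+\varepsilon'$.

For $\mu$ of the other parity, $e'+\varepsilon$, the residue at $1/x$ vanishes. The sum over $\sigma$ in the residue at 1 becomes
$$\frac{x}{1-x^2}\Big(\hat k(-1/x)\hat k(x)-\hat k(1/x)\hat k(-x)\Big)\ \longrightarrow\ -\hat k'(1)\hat k(-1)-\hat k(1)\hat k'(-1).$$
For rows, this limit is $-2t$. For columns, $\log\hat k(y)=\sum_{r\ge1}\frac{(\tau y)^r}{r(1-\tau^r)}$, so the limit is
$$2\hat k(1)\hat k(-1)\sum_{r\text{ odd}}\frac{t^r}{1+t^r}.$$
Both are nonzero. So the residue of $U_\mu^\psi$ at 1 is a nonzero multiple of $(I_\varepsilon\phi)(\mu)$, and (D) holds for this parity too.

For injectivity, suppose $\psi=I_0I_1\phi_{01}+I_1I_0\phi_{10}+J\phi_\varnothing$. The last term contributes no double pole. So (12) recovers $I_1\phi_{01}$ and $I_0\phi_{10}$, which have different parities. Step 2 then recovers $\phi_{01}$ and $\phi_{10}$, and injectivity of $J$ recovers $\phi_\varnothing$.

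**Step 4: multiplicity $m\ge3$.** Assume inductively that all nonzero elements of $\mathcal D^0_{m-1}$ and $\mathcal D^1_{m-1}$ satisfy (D). By (6), convergence in (7) forces $\psi_0=\psi_1=0$. Hence $J:\mathcal D^e_{m-2}\to\mathcal D^e_m$ is bijective.

A nonzero $J\psi_*$ dominates a positive multiple of $J\theta_0^e$. The latter satisfies (D), by Step 3 with $\omega'=0$. This continues the induction and reduces every multiplicity to 1 or 2. ∎

## 5. Rigidity of the Plancherel parameter

**Theorem 9.** *If $\omega=(0,0,\gamma)$, then $\mathcal C^e_\omega=\mathbb R_{\ge0}\,\theta_\omega^e$.*

The functional $\theta^e_\omega$ is positive, because it is a positive multiple of $\langle\,\cdot\,,p_1^e\exp((1-t^2)\gamma p_2/2)\rangle$ for the Hall–Littlewood form. For uniqueness, we show that a fixed fraction of $\gamma$ can always be subtracted without losing positivity.

By (2) we may assume $\gamma>0$. Use the row model and rescale so that $H_\omega(u)=\exp u$, that is, $\gamma=1/(1-t^2)$. Let $\psi\in\mathcal C_\omega^e$ be normalized. **In this section factorials are ordinary factorials**, and constants depend only on $t$ unless indicated. Put $g_1=Q_{(1)}$.

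**Lemma 10.** *There is $\delta\in(0,1/4)$, depending only on $t$, such that for $f\in\{1,g_1\}$, $j\in\{1,2\}$ and $|x_1|,\dots,|x_j|\le R$,*
$$|\psi(fG(x_1)\cdots G(x_j))|\le C\exp\big((j-4\delta)R^2\big).$$

*Proof.* The Cauchy identity gives $\chi_\omega(\pi Q_\mu(\cdot\,;t^2))=d_\mu/|\mu|!$, with $d_\mu$ as in (3). For $\ell(\mu)\le8$ we have $d_\mu\le C^{|\mu|}$. The terms of (3) with $\ell(\mu)>8$ vanish in eight variables. Among diagrams with at most eight rows, edge weights are bounded below. Therefore, if $\ell(\lambda)\le8$ and $\lambda$ is reachable from $\nu$ in $r$ steps,
$$\psi(\lambda)\le C^r\psi(\nu)/r!. \tag{13}$$

Let $\nu=(N,\rho)$, where $\rho$ is a root, $|\nu|\equiv e$ and $N$ is large. Let $b=\lfloor\eta N\rfloor$ for a small constant $\eta>0$, and put $g=\pi Q_{(b,b,b)}(\cdot\,;t^2)$. Then $\chi_\omega(g)\ge1/(3b)!$.

By the raising-operator formula, $g$ is a combination of products of three coefficients of $\mathcal H$, hence of six coefficients of $G$. So every $\lambda$ occurring in $g\tilde Q_\nu$ has at most eight rows. Degree in two variables gives $\lambda_1+\lambda_2\le|\nu|+4b$, and hence $\lambda_3\ge b/3$.

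By (P) and (3), the coefficients of $g\tilde Q_\nu$ are nonnegative and at most those of $p_2^{3b}\tilde Q_\nu$. With at most eight rows, their sum is at most $C^b$. So some such $\lambda$, reachable from $\nu$, satisfies
$$\psi(\nu)\le C^b(3b)!\,\psi(\lambda). \tag{14}$$
For small $\eta$, row 1 stays far longer than row 2 along any path from $\nu$ to $\lambda$. It can therefore only receive horizontal dominoes, so $\lambda_1\equiv N$.

Choose $M\equiv N$ with $b/4\le M<b/4+2$. We descend along edges from $\lambda$ to $(N,M,\rho_e)$ as follows.

1. Reduce the diagram formed by rows $4,5,\dots$ to its root.
2. Shorten row 2 by dominoes until it exceeds row 3 by at most 1.
3. If row 2 is not congruent to $N$, remove one box from each of rows 2 and 3.
4. Reduce the diagram formed by rows $3,4,\dots$ to its root.
5. Shorten rows 2 and 1 by dominoes to $M$ and $N$.

This takes $3b-l$ steps, where $l=(M+e-|\rho|)/2$ satisfies $b/8-1\le l\le\lceil M/2\rceil$.

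For rows, (4) has no error term, so $\mathsf h(\rho_e,(N,M,\rho_e))=D_{N-M}\ge c$. Thus $\psi(N,M,\rho_e)\le C/((N+M)/2)!$. Combining this with (13) and (14),
$$\psi(N,\rho)\le\frac{C^b(3b)^l}{((N+M)/2)!}\le\frac{C^b(6b/N)^l}{\lfloor N/2\rfloor!}.$$
Choose $\eta$ so that $C(6\eta)^{1/8}\le1/2$. Then $\psi(N,\rho)\le C\vartheta^{N/2}/\lfloor N/2\rfloor!$ for some $\vartheta<1$.

The diagrams in $fG(x_1)G(x_2)$ have $\lambda_3\le1$ and $\lambda_4=0$. Apply Lemma 5 to row 2, followed by at most one more edge. This gives
$$\psi(\lambda)\le \frac{C(1+\lambda_2)\,\vartheta^{\lambda_1/2}}{\lfloor\lambda_1/2\rfloor!\,\lfloor\lambda_2/2\rfloor!}.$$
The coefficient of $\tilde Q_\lambda$ has modulus at most $C(1+|\lambda|)R^{|\lambda|-\deg f}$. For $j=1$, only $\lambda_2\le1$ occurs. Sum over $\lambda$ and choose $\delta$ with $\vartheta<1-4\delta$. ∎

Now let $u\to\infty$ and put $d=\lfloor\eta u\rfloor$, with a new small constant $\eta$. Let $X$ be the set of $2d$ numbers
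$$\pm\sqrt{u(1+\delta j/d)},\qquad 1\le j\le d .$$
For $Y\subset X$, put $\Pi_Y=\prod_{y\in Y}G(y)$. The series $\Pi_X$ is a product of values of $\mathcal H$. Set
$$Z=\chi_\omega(\Pi_X),\qquad W_\nu(\lambda)=[\tilde Q_\lambda]\,\Pi_X\tilde Q_\nu\ge0 .$$
Then
$$\sum_\lambda W_\nu(\lambda)\psi(\lambda)=Z\psi(\nu). \tag{15}$$

**Lemma 11.** *If $\eta$ is small enough, depending only on $t$, then for all fixed $\nu$ and $n$,*
$$\sum_{\lambda:\ \lambda_{2d}<n}W_\nu(\lambda)\psi(\lambda)=o(Z).$$

*Proof.* We may assume $|\nu|=e+2r$. The element $p_2^r\tilde Q_{\rho_e}$ dominates a positive multiple of $\tilde Q_\nu$, and multiplication by $p_2$ only enlarges diagrams. So the sum for $\nu$ is at most $C_\nu$ times the sum for $\rho_e$. We take $\nu=\rho_e$ and write $W=W_{\rho_e}$.

*Three observables.* Define $TQ_\lambda=\tau^{-\ell(\lambda)}Q_\lambda$. We have $\Pi_Y=\sum_\lambda P_\lambda(Y)Q_\lambda$. The first Macdonald operator with parameters $(0,\tau)$ has eigenvalue $[\,|Y|-\ell(\lambda)]$ on $P_\lambda(Y)$ [Mac, VI.3–4]. Equivalently,
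$$\tau^{|Y|}T\Pi_Y=\Pi_Y-(1-\tau)\sum_{y\in Y}a_{Y,y}\Pi_{Y\setminus y},\qquad a_{Y,y}=\prod_{x\in Y\setminus y}\frac{x-\tau y}{x-y}.$$
Adjoin one more variable and take its linear coefficient:
$$\begin{aligned}\tau^{|Y|+1}T(g_1\Pi_Y)={}&\Big(g_1-(1-\tau)^2\sum_{y\in Y}y^{-1}\Big)\Pi_Y\\&-(1-\tau)\sum_{y\in Y}a_{Y,y}\Big(\tau g_1-\frac{1-\tau}{y}\Big)\Pi_{Y\setminus y}.\end{aligned}$$
Let $\partial=\partial/\partial p_1$, so that $\partial\Pi_Y=(1-\tau)(\sum_{y\in Y}y)\Pi_Y$. Note that $\sum_Xx=\sum_Xx^{-1}=0$. Hence each of
$$(1-\tau^{2d}T)\Pi_X,\qquad \tau^{4d}[T,g_1][T,\partial]\Pi_X,\qquad (1-\tau^{2d+1}T)(g_1\Pi_X) \tag{16}$$
is a linear combination of series $f\Pi_Y$ with $f\in\{1,g_1\}$ and $1\le|X\setminus Y|\le2$.

*They are exponentially small.* In $a_{Y,y}$, a factor with $x,y$ of opposite signs has modulus at most 1. A factor with equal signs and indices $j\ne j'$ has modulus at most $Cd/|j-j'|$. Hence $|a_{Y,y}|\le C^d$. The coefficients in these linear combinations therefore have total modulus at most $C^d(1+u)^C$.

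If $X\setminus Y$ is a pair $\{x,-x\}$, then $|\psi(f\Pi_Y)|\le CZ\exp(-u)$. Otherwise $j=|X\setminus Y|$ pairs are broken, and Lemma 10 gives
$$|\psi(f\Pi_Y)|\le CZ\exp\big(-ju+(j-4\delta)(1+\delta)u\big)\le CZ\exp(-2\delta u).$$
For small $\eta$, the values of $\psi$ on (16) are thus $O(Z\exp(-\delta u))$.

*What they measure.* The formulas for $\mathsf p$ and $\mathsf q$ give
$$[T,g_1][T,\partial]\,Q_\lambda=-(1-\tau)^2\tau^{-2\ell(\lambda)}(1-\tau^{m_1(\lambda)})\,Q_\lambda .$$
So, up to constant factors, the values of $\psi$ on (16) are sums of $W(\lambda)\psi(\lambda)$ against the nonnegative weights
$$1-\tau^{2d-\ell(\lambda)},\qquad t^{2(2d-\ell(\lambda))}(1-\tau^{m_1(\lambda)}),\qquad 1-\tau^{2d+1-\ell(\lambda)}.$$
We use the first two for $e=0$ and the third for $e=1$. Let $\mathcal B=\{\lambda:\lambda_{2d}\le1\}$ if $e=0$, and $\mathcal B=\{\lambda:\lambda_{2d+1}=0\}$ if $e=1$. Since $1-\tau^j\ge1-t^2$ for $j\ge1$, we obtain
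$$\sum_{\lambda\in\mathcal B}W(\lambda)\psi(\lambda)=O(Z\exp(-\delta u)). \tag{17}$$

*Reduction to $\mathcal B$.* We have $W(\lambda)=\langle\tilde P_\lambda,\Pi_XQ_{\rho_e}\rangle$. The adjoint of multiplication by $p_2$ acts on $\Pi_XQ_{\rho_e}$ by the scalar $\sum_Xx^2=O(u^2)$. Hence, along any tame edge $\mu\to\lambda$,
$$W(\lambda)\psi(\lambda)\le Cu^2\,W(\mu)\psi(\mu).$$

If $W(\lambda)\ne0$, then $\lambda_{2d+1}\le e$ and $\lambda_{2d+2}=0$. If also $\lambda_{2d}<n$, we reach $\mathcal B$ by descending at most $n+1$ tame edges. To do so, first shorten row $2d$ by dominoes. If $\lambda_{2d+1}=1$, then change the last two rows from $(1,1)$ to $(0,0)$, or from $(2,1)$ to $(1,0)$.

This map has fibres of size $O(n)$. So (17) proves the lemma. ∎

*Proof of Theorem 9.* Let $\mathbf S_u=\prod_{x\in X}S(1/x)$. Suppose $\Lambda$ has exactly $2d$ parts, all larger than $\nu_1$. Iterating (4) gives
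$$W_\nu(\Lambda,\kappa)=W_\varnothing(\Lambda)\cdot[\tilde Q_\kappa]\,\mathbf S_u\tilde Q_\nu .$$
The signs agree because $n(\Lambda,\kappa)=n(\Lambda)+n(\kappa)+2d|\kappa|$.

Fix $n$. In degrees below $n$, define a positive functional by
$$\psi_u(\kappa)=Z^{-1}\sum_{\Lambda:\ \ell(\Lambda)=2d,\ \Lambda_{2d}\ge n}W_\varnothing(\Lambda)\,\psi(\Lambda,\kappa).$$
By (15) and Lemma 11, $\psi=\psi_u\circ\mathbf S_u+o(1)$ in these degrees.

As $u\to\infty$, $\mathbf S_u$ tends to the automorphism $\mathbf S$ that fixes $p_r$ for $r\ne2$ and sends $p_2$ to $p_2+\epsilon$, where $\epsilon=2\eta\delta^{-1}\log(1+\delta)$. Since $n$ is arbitrary, $\psi\circ\mathbf S^{-1}$ is positive. Taking $\eta<1/2$ ensures $0<\epsilon<\gamma$.

We have multiplied $\gamma$ by a factor in $(0,1)$ that depends only on $t$. Positivity and the restriction to $\mathbb R[p_1,p_3,\dots]$ are preserved. Iterate and pass to the limit. The result lies in $\mathcal C_0^e$, so it equals $\theta^e_0$ by (2). Hence $\psi=\theta^e_\omega$. ∎

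## 6. Proof of Theorem 1

### Part 1

Theorems 8 and 9 show that $\mathcal C^e_\omega\ne0$ when $\omega$ has finitely many atoms. Truncation and compactness extend this to all $\omega$.

Iterating Theorem 8 writes $\mathcal C^e_\omega$ as the direct sum of the nonzero cones
$$\mathcal I_{w_1}\cdots\mathcal I_{w_n}\mathcal C^{e_n}_{\omega^{(n)}}.$$
These are faces of $\Psi^e$, by Lemma 4. They are closed, being continuous injective images of cones with compact base. For fixed $\mathbf w$ they decrease with $n$, so their intersection $F^e_{\omega,\mathbf w}$ is a nonzero closed face. An extreme ray lies in exactly one $\mathcal C^e_\omega$, and in exactly one summand for each $n$.

### Part 2

Let $\psi\in F^e_{\omega,\mathbf w}$. For $n'\ge n$, the functional $\psi_n$ is obtained from $\psi_{n'}$ by operators $J$ only. These do not change the restriction to $\mathbb R[p_1,p_3,\dots]$.

As the atoms are exhausted, $\chi_{\omega^{(n')}}$ tends to $\chi_{(0,0,\gamma)}$. So $\psi_{n'}$ tends to an element of $\mathcal C^{e_n}_{(0,0,\gamma)}$ with that same restriction. By Theorem 9, $\psi_n$ is proportional to $\theta^{e_n}_{\omega^{(n)}}$.

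### Part 3

**Lemma 12.** *Given $K$ and $\Gamma>1$, there is $C$ with the following property. If all $\alpha_j,\beta_j\le a$, the mass of $\omega$ is at most $Ka$, and $\psi\in\mathcal C^e_\omega$, then*
$$\psi(\tilde P_\lambda)\le C(\Gamma a)^{\lfloor|\lambda|/2\rfloor}\psi(p_1^e).$$

*Proof.* Rescale to $a=1$. In both models $H_\omega(\Gamma^{-1/2})\le C$, so $h_r\le C\Gamma^{r/2}$. Fix a large $r$. We claim that, for all but finitely many $\lambda$, some $\nu$ with $|\nu|=|\lambda|-2r$ satisfies $\psi(\tilde P_\lambda)\le\Gamma^r\psi(\tilde P_\nu)$.

If a single row or column of $\lambda$ can be shortened by $2r$, this follows from Lemma 5. For a row, note that $b_\lambda/b_\nu$ is bounded above and below.

If $\lambda$ has more than $3r$ distinct parts, choose $r$ parts that are at least 2 and pairwise differ by at least 3. The corresponding tame edges of §2 can be removed in any order with unchanged weights. Hence $r!\,c^r\psi(\tilde P_\lambda)\le K^r\psi(\tilde P_\nu)$, which suffices for large $r$.

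Only finitely many diagrams fall under neither case. Induction on $|\lambda|$ finishes the proof. ∎

Assume (1). By part 2, we may suppose there are infinitely many atoms. When the sum in (1) is bounded, so is the number of $a_j$ in $[s,2s]$. Moving $s$ within that interval, we find $\Gamma>1$ and a sequence $s\to0$ such that the sum stays bounded and no $a_j$ lies in $(s/\Gamma^2,s\Gamma^2)$. Let $n$ be the number of atoms larger than $s$.

For positive functionals put
$$(\phi\,|\,\psi)=\sum_\lambda b_\lambda\,\phi(\tilde P_\lambda)\,\psi(\tilde P_\lambda)\in[0,\infty].$$
The adjoint of $V(x)$ is $V(-1/x)$, and the adjoint of $S(x)S(-x)$ is multiplication by $\mathcal H(x^2)$. All kernels are nonnegative, so factors of modulus one can be ignored. By Tonelli's theorem, for this pairing:

- $I_\varepsilon$ at the value $a$ transposes to $I_\varepsilon$ at the value $1/a$;
- $J$ at the value $a$ transposes, on $\mathcal C_{\omega^*}^{e}$, to multiplication by $H_{\omega^*}(a)$.

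Start from $\theta^e_0$ and transpose $\mathcal I_{w_1},\dots,\mathcal I_{w_n}$ in turn. When an atom $a$ is reached, the entries already inserted in its model are smaller than $1/a$. So the scalars from $J$ are finite, and Theorem 8 applies to the reversed label.

We obtain $\phi\in\mathcal C^{e_n}_{\omega^*}$, where $\omega^*$ has one entry $1/a$ for each letter attached to an atom $a>s$. It satisfies
$$(\theta_0^e\,|\,\mathcal I_{w_1}\cdots\mathcal I_{w_n}\psi')=(\phi\,|\,\psi') \tag{18}$$
for every $\psi'\in\mathcal C^{e_n}_{\omega^{(n)}}$ and for $\psi'=\theta_0^{e_n}$.

The entries of $\omega^{(n)}$ are at most $s/\Gamma^2$, and its mass is $O(s)$ because $\gamma=0$. The entries of $\omega^*$ are at most $1/(s\Gamma^2)$, and its mass is $O(1/s)$. For $\psi\in F^e_{\omega,\mathbf w}$, Lemma 12 gives
$$(\phi\,|\,\psi_n)\le C\,\phi(p_1^{e_n})\,\psi_n(p_1^{e_n})\sum_\lambda b_\lambda\Gamma^{-2\lfloor|\lambda|/2\rfloor}. \tag{19}$$
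The sum converges, since $\lambda$ has $O(\sqrt{|\lambda|})$ distinct parts and so $b_\lambda\le C^{\sqrt{|\lambda|}}$.

Put $\xi_n=\mathcal I_{w_1}\cdots\mathcal I_{w_n}\theta_0^{e_n}$, and let $\hat\xi_n$ be its normalization. Since $\psi_n\ge\psi_n(p_1^{e_n})\theta_0^{e_n}$, we have
$$\psi\ge\psi_n(p_1^{e_n})\,\xi_n .$$
By (18) and (19),
$$\psi(p_1^e)\le C\,\psi_n(p_1^{e_n})\,\xi_n(p_1^e).$$
So every normalized $\psi\in F^e_{\omega,\mathbf w}$ dominates $C^{-1}\hat\xi_n$, with $C$ independent of $\psi$ and $s$.

Let $\xi$ be a limit point of the $\hat\xi_n$. Since $\gamma=0$, their characters tend to $\chi_\omega$, so $\xi\in\mathcal C^e_\omega$. Every normalized extreme element of the face dominates $C^{-1}\xi$, and therefore equals $\xi$. By the Krein–Milman theorem, the face is the ray through $\xi$.

It remains to check the two claims about condition (1).

*Exponential decay.* Write $a_j=\exp(-y_j)$ with $y_j\ge cj-C$. Then
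$$\int_0^Y\sum_j\exp(-|y-y_j|)\,dy\le2\sum_j\min\big(1,\exp(Y-y_j)\big)=O(Y).$$
This gives (1), with $s=\exp(-y)$.

*Genericity.* Let $v_j=1$ for entries of $\alpha$ and $v_j=(1-t^2)^{-1}$ for entries of $\beta$. On parameters of mass 1, the function
$$f_s(\omega)=\frac\gamma s+\sum_jv_j\min\Big(\frac{a_j}s,\frac s{a_j}\Big)=\frac1s-\sum_{a_j>s}v_j\Big(\frac{a_j}s-\frac s{a_j}\Big)$$
is continuous. The set $\bigcap_n\bigcup_{s<1/n}\{f_s<1\}$ is therefore a $G_\delta$, and (1) holds on it. It contains all finitely supported parameters with $\gamma=0$, which are dense. ∎
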